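\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Soficity of amalgams along inert subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup $H$ of a finitely generated free group $F$ is inert if intersecting with $H$ never increases the rank of a subgroup. We show that every HNN extension of $F$ along an inert subgroup is sofic, whatever the second embedding is. So is the amalgam $A*_HF$, for every group $A\supseteq H$ all of whose probability-measure-preserving actions are sofic. In particular, all amalgams and HNN extensions of free groups over two-generator subgroups are sofic.

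The proof rests on a characterization of inertia. Words $h_1,\dots,h_d$ form a basis of an inert subgroup exactly when, in suitable finite covers of the rose, one can prescribe the holonomy along all but an arbitrarily small proportion of their lifts.
\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

A countable group is sofic if it has approximately free approximate actions on finite sets. The notion is due to Gromov \cite{Gromov} and Weiss \cite{Weiss}. Sofic groups are surjunctive and hyperlinear, their group algebras are directly finite, and they satisfy L\"uck's determinant conjecture \cite{Gromov, Weiss, ES04, ES05}. Non-sofic groups are now known to exist, even among torsion-free groups and among hyperbolic groups \cite{FF, SandhuThom}.

A basic problem is to decide which amalgams and HNN extensions are sofic. As far as we know, it is open even when the vertex groups and the edge group are free of finite rank. Amalgamation over an amenable subgroup preserves soficity, by work of Collins--Dykema, Elek--Szab\'o and P\u{a}unescu \cite{CD, ES11, Paunescu}. The reason is that any two sofic approximations of an amenable group are essentially conjugate, so that the two sides can be matched. For free vertex groups this covers cyclic edge groups only.

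For larger edge groups, the results known to us require special features of the splitting. An amalgam of free groups over a finitely generated subgroup which is malnormal on both sides is residually finite \cite{Wise}, and so is an ascending HNN extension of a finitely generated free group \cite{BS}. Doubles, in which the two sides match by symmetry, are treated in \cite{GKM}. The closest earlier work is the recent theorem of Son \cite{Son} that one-relator groups, and more generally groups with a reducible presentation without proper powers, are sofic. There the relators are imposed one at a time, each with the help of a generator which does not occur in the previous ones.

In this paper we solve the problem when the edge group is inert on one side. Recall that a subgroup $H$ of a finitely generated free group $F$ is {\it inert} if $\rank(H\cap L)\le \rank(L)$ for every subgroup $L$ of $F$ \cite{DV}. We prove that the HNN extension
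$$\langle F,t\mid tht^{-1}=\theta(h),\ h\in H\rangle$$
is then sofic for every injective homomorphism $\theta:H\to F$. We also prove that $A*_HF$ is sofic for every group $A\supseteq H$ all of whose probability-measure-preserving actions are sofic, for instance for every free group $A$ (Corollary~\ref{C-free}). Nothing is assumed about the position of $H$ on the second side. Since two-generator subgroups of free groups are inert, this settles the case of edge groups of rank two completely. The resulting groups need not be residually finite (Example~\ref{E-nonRF}). There are also versions for graphs of free groups (Corollary~\ref{C-graph}) and for certain non-free vertex groups (Theorem~\ref{T-HNN}).

To match the two sides, we regard a basis $h_1,\dots,h_d$ of $H$ as the left-hand side of a system of equations whose unknowns are the generators of $F$. All the unknowns may occur in all the equations. We show that, after passing to a finite cover and discarding a small proportion of the lifted equations, the system can be solved over any group and for any right-hand side (Theorem~\ref{T-cover}). This property characterizes inert subgroups (Theorem~\ref{T-characterization}). Thus the method stops exactly at inertia, and we do not settle the problem for arbitrary edge groups. In particular, we say nothing about the simple groups of Burger and Mozes \cite{BM}.

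Two substantial results are used: Jaikin-Zapirain's description of inertia by the von Neumann rank \cite{JZ}, and Kielak's theorem on Novikov rings of RFRS groups \cite{Kielak}. Novikov rings were used to deduce freeness from the vanishing of a second $L^2$-Betti number by Kielak--Linton \cite{KL} and Fisher \cite{Fisher}. Proving soficity by means of coinduction and cocycles with small defect on the relators is the strategy of \cite{Son}; see also \cite{GST, PW} for related constructions.

Here is the plan of the paper. Section~\ref{S-prelim} collects definitions and known facts. In Section~\ref{S-cuts} we turn the rank condition into a family of cuts of the Cayley graph, and in Section~\ref{S-equations} we use these cuts to solve equations. Section~\ref{S-sections} gives a criterion for soficity to pass to a quotient. The soficity results are proved in Section~\ref{S-HNN}.

All groups are countable, and actions are on the right unless they are left translations. We write $F(\cX)$ for the free group on a set $\cX$. If a group $Q$ acts on a set $Y$, a {\it cocycle} with values in a group $P$ is a map $c:Y\times Q\to P$ such that $c(y,qq')=c(y,q)c(yq,q')$. A cocycle of a free product may be prescribed arbitrarily on the factors. In particular, every map $Y\times\cX\to P$ extends uniquely to a cocycle of $F(\cX)$, which we denote by the same letter.

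\section{Sofic Groups and Inert Subgroups} \label{S-prelim}

Let $G$ be a group. A {\it process} on $G$ is a random map $\omega$ from $G$ to a finite set $\Ab$ whose law is invariant under left translations. Finite sets carry the uniform probability measure, and laws are compared in total variation.

\begin{definition} \label{D-model}
Let $W\subseteq G$ be finite and let $\varepsilon>0$. A {\it $(W,\varepsilon)$-model} of $\omega$ consists of a nonempty finite set $V$, a permutation $v\mapsto vg$ of $V$ for each $g\in G$, with $v1=v$, and a map $\xi:V\to\Ab$, such that
\begin{enumerate}
\item for all $v$ outside a set of measure at most $\varepsilon$, one has $(vg)h=v(gh)$ for all $g,h\in W$;
\item the law of $(\xi(vg))_{g\in W}$ is within $\varepsilon$ of the law of $\omega|_W$.
\end{enumerate}
We call $G$ {\it strongly sofic} if every process on $G$ has a $(W,\varepsilon)$-model for all $W$ and $\varepsilon$.
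\end{definition}

This is the finitary form of the condition that every probability-measure-preserving action of $G$ be sofic, which was studied by P\u{a}unescu \cite{Paunescu}. A strongly sofic group is sofic. Indeed, if the values of $\omega$ are independent and uniform and $1\in W$, then the fixed point set of each $g\in W\setminus\{1\}$ has measure at most $\varepsilon+1/|\Ab|$.

The next lemma is known; see \cite[Section 3]{Paunescu}, and \cite{Bowen} for free groups. We include a proof in the present language.

\begin{lemma} \label{L-closure}
Amenable groups are strongly sofic. Strong soficity passes to subgroups and to free products of two groups. In particular, free groups are strongly sofic.
\end{lemma}
\begin{proof}
If $G$ is amenable, take a right F{\o}lner set $\Phi$ and patterns $\omega_1,\dots,\omega_N\in\Ab^\Phi$ whose empirical law is close to the law of $\omega|_\Phi$. Put $V=\Phi\times\{1,\dots,N\}$ and $\xi(x,n)=\omega_n(x)$, and extend the partial right translations of $\Phi$ to permutations. This is a model.

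A process on a subgroup extends to a process on the whole group by placing independent copies on the left cosets. A model of the extension restricts to a model of the given process.

Let $\omega$ be a process on $G_1*G_2$, where $G_1$ and $G_2$ are strongly sofic. We may assume that $W$ contains $1$ and all terminal segments of the normal forms of its elements. Let $W_j\subseteq G_j$ consist of $1$ and the $G_j$-syllables of the elements of $W$. Consider the process $\Omega(g)=(\omega(gw))_{w\in W}$, and take a $(W_j,\delta)$-model $(V_j,\Xi_j)$ of $\Omega|_{G_j}$ for $j=1,2$. The laws of $\Xi_1$ and $\Xi_2$ are within $2\delta$ of each other. After passing to disjoint unions of copies, we may therefore identify $V_1$ and $V_2$ with one set $V$ so that $\Xi_1=\Xi_2$ outside a set of measure at most $2\delta$.

Define the permutation attached to an element of $G_1*G_2$ by its normal form, and put $\xi(v)=\Xi_1(v)(1)$. Condition (1) holds up to $O(\delta)$, with a constant depending only on $W$, since multiplying two normal forms requires boundedly many multiplications of syllables. If $p\in W_j$ and $u,pu\in W$, then $\Omega(p)(u)=\Omega(1)(pu)$ surely, so $\Xi_j(vp)(u)=\Xi_j(v)(pu)$ outside a set of measure at most $\delta$. Induction on the number of syllables gives $\xi(vw)=\Xi_1(v)(w)$ for all $w\in W$ outside a set of measure $O(\delta)$. Hence (2) also holds up to $O(\delta)$.
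\end{proof}

Now let $K=\langle S\mid r_1,\dots,r_k\rangle$ be a finite presentation, where $k=0$ is allowed. Its Cayley graph $\Gamma$ has vertex set $K$ and an edge $(g,s)$ from $g$ to $gs$ for each $g\in K$ and $s\in S$. The rational $1$-chains of $\Gamma$ form the left $\Qb K$-module $(\Qb K)^S$. For $w\in F(S)$, the chain of the path which starts at $g$ and reads $w$ is
$$[g,w]=g\,(\partial w/\partial s)_{s\in S},$$
where the entries are the Fox derivatives evaluated in $\Qb K$.

\begin{definition} \label{D-independent}
Let $h_1,\dots,h_d\in F(S)$. Their {\it Fox matrix} over $K$ is the matrix $J$ with rows
$$[1,r_1],\dots,[1,r_k],[1,h_1],\dots,[1,h_d].$$
We call $h_1,\dots,h_d$ {\it independent over $K$} if $J$ has von Neumann rank $k+d$, that is, if the map $\ell^2(K)^{k+d}\to\ell^2(K)^S$ given by $x\mapsto xJ$ is injective.
\end{definition}

For free groups, with the presentation without relators, this is the $L^2$-independence of Antol\'in and Jaikin-Zapirain \cite{AJ}.

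\begin{theorem}[Jaikin-Zapirain \cite{JZ}] \label{T-JZ}
Let $S$ be finite, and let $H$ be a subgroup of $F=F(S)$ with free basis $h_1,\dots,h_d$. The following are equivalent.
\begin{enumerate}
\item $H$ is inert.
\item Every subgroup of $F$ containing $H$ has rank at least $d$.
\item $h_1,\dots,h_d$ are independent over $F$.
\end{enumerate}
\end{theorem}

Condition (2) is clear for subgroups of rank at most two and for retracts. Fixed subgroups of injective endomorphisms are inert as well \cite{DV}.

\begin{example} \label{E-nonRF}
Let $F=F(a,b)$, let $w=a^2ba^{-1}b^{-1}$, and let $u,v$ be any nontrivial elements of $[F,F]$. The exponent sum of $a$ in $w$ is $1$. Hence $\langle w^2,u\rangle$ and $\langle w^3,v\rangle$ are free of rank two, and neither contains $w$. Thus
$$G=\langle a,b,t\mid tw^2t^{-1}=w^3,\ tut^{-1}=v\rangle$$
is an HNN extension of $F$ along an inert subgroup, and $[twt^{-1},w]\neq1$ by Britton's lemma. In a finite quotient of $G$ the elements $w^2$ and $w^3$ have the same order, so $w$ is a power of $w^2$ and this commutator is trivial. Therefore $G$ is not residually finite. The presentation is not reducible, since every generator occurs in both relators. Corollary~\ref{C-free} will show that $G$ is sofic.
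\end{example}

\section{Cuts} \label{S-cuts}

Recall from \cite{Agol} that a group $K_0$ is {\it RFRS} if it has a chain $K_0\supseteq K_1\supseteq\cdots$ of finite index normal subgroups with trivial intersection such that $K_{n+1}$ contains the kernel of $K_n\to H_1(K_n;\Qb)$ for each $n$. Finitely generated free groups are RFRS, and virtually RFRS groups are residually finite.

In this section $K=\langle S\mid r_1,\dots,r_k\rangle$ is infinite and virtually RFRS, and $h_1,\dots,h_d$ are independent over $K$. A set $C\subseteq K$ {\it separates} two elements if it contains exactly one of them. Our aim is the following result.

\begin{proposition} \label{P-cuts}
There are a finite index subgroup $L$ of $K$ and a map $\varphi:K\to\Zb$ with $\varphi(L)=\Zb$ and
\begin{equation} \label{E-height}
\varphi(\ell x)=\varphi(\ell)+\varphi(x)\qquad(\ell\in L,\ x\in K)
\end{equation}
such that for every $g\in K$ and $1\le i\le d$ there is a set $C\subseteq K$ with these properties:
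\begin{enumerate}
\item $g\in C$ and $gh_i\notin C$;
\item $C$ does not separate $g'$ and $g'h_j$ for any $(g',j)\neq(g,i)$;
\item for each $n\in\Zb$, only finitely many edges $(x,s)$ of $\Gamma$ with $\varphi(x)\ge n$ have their endpoints separated by $C$.
\end{enumerate}
\end{proposition}

For a homomorphism $\varphi:L\to\Zb$, the {\it Novikov ring} $\widehat{\Qb L}^{\varphi}$ consists of the formal sums $\sum_{\ell\in L}a_\ell\ell$ with rational coefficients whose support meets each set $\{\varphi\le n\}$ in a finite set. If $K_0$ is RFRS, then the division closure $\cD(K_0)$ of $\Qb K_0$ in the algebra of operators affiliated with the group von Neumann algebra is a skew field, and the rank over $\cD(K_0)$ is the von Neumann rank; see \cite{Kielak} and \cite[Chapter 10]{Luck}. We need \cite[Theorem 5.2]{Kielak} only for chain complexes with two terms, where it gives the following.

\begin{theorem}[Kielak] \label{T-Kielak}
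Let $K_0$ be a nontrivial finitely generated RFRS group. Let $\alpha$ be a map between finitely generated free left $\Qb K_0$-modules such that $\cD(K_0)\otimes_{\Qb K_0}\alpha$ is an isomorphism. Then there are a finite index subgroup $L$ of $K_0$ and an epimorphism $\varphi:L\to\Zb$ such that $\widehat{\Qb L}^{\varphi}\otimes_{\Qb L}\alpha$ is an isomorphism.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P-cuts}]
Let $K_0$ be an RFRS subgroup of finite index in $K$, and regard
$$\partial:(\Qb K)^{k+d}\to(\Qb K)^S,\qquad x\mapsto xJ,$$
as a map of finitely generated free left $\Qb K_0$-modules. It is injective on $\ell^2$-completions, so the rows of its matrix are linearly independent over $\cD(K_0)$. Add standard basis vectors as further rows to obtain a matrix which is invertible over $\cD(K_0)$, and apply Theorem~\ref{T-Kielak}. We get $L$ and $\varphi:L\to\Zb$ such that $\widehat{\Qb L}^{\varphi}\otimes_{\Qb L}\partial$ is split injective.

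Write $K=\bigsqcup_{a\in T}La$ with $1\in T$, and put $\varphi(\ell a)=\varphi(\ell)$. Then \eqref{E-height} holds. The module $N=\widehat{\Qb L}^{\varphi}\otimes_{\Qb L}\Qb K$ consists of the formal sums over $K$ whose support meets each set $\{\varphi\le n\}$ in a finite set. We have an $L$-equivariant linear map $\rho:N^S\to N^{k+d}$ with $\rho(xJ)=x$ for all $x\in(\Qb K)^{k+d}$.

Fix $(g,i)$. For a $1$-chain $\gamma$ of $\Gamma$, let $z(\gamma)\in\Qb$ be the coefficient of $g$ in the coordinate of $\rho(\gamma)$ which corresponds to $h_i$. Then
$$z([g',r_j])=0,\qquad
z([g',h_j])=\begin{cases}1&\text{if }(g',j)=(g,i),\\0&\text{otherwise,}\end{cases}$$
for all $g'$ and $j$. The chains $[g',r_j]$ span the cycles of $\Gamma$. Hence there is a function $f:K\to\Qb$ with $z([x,s])=f(xs)-f(x)$ for all edges $(x,s)$. The set
$$C=\{x\in K:f(x)=f(g)\}$$
satisfies (1) and (2).

Suppose that $C$ separates the endpoints of $(x,s)$ and that $\varphi(x)\ge n$. Then $z([x,s])\ne0$. Write $x=\ell a$ with $\ell\in L$ and $a\in T$. Since $\rho([x,s])=\ell\rho([a,s])$, the element $\ell^{-1}g$ lies in the support of a coordinate of $\rho([a,s])$. Moreover,
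$$\varphi(\ell^{-1}g)=\varphi(g)-\varphi(x)\le\varphi(g)-n.$$
For each of the finitely many pairs $(a,s)$ this leaves finitely many choices of $\ell$. This proves (3).
\end{proof}

\section{Equations over Finite Covers} \label{S-equations}

This section contains the proofs of the two theorems below.

\begin{theorem} \label{T-cover}
Let $K=\langle S\mid r_1,\dots,r_k\rangle$ be infinite and virtually RFRS, and let $h_1,\dots,h_d$ be independent over $K$. Put $Q=K*F(y_1,\dots,y_d)$, and let $\pi_0:Q\to K$ be the retraction with $\pi_0(y_i)=h_i$. For every $\varepsilon>0$ there are a nonempty finite $K$-set $Z$, a subset $Z_0$ with $|Z_0|\ge(1-\varepsilon)|Z|$, and a map $c:Z\times S\to Q$ such that
\begin{enumerate}
\item $\pi_0(c(z,s))=s$ for all $z\in Z$ and $s\in S$;
\item $c(z,r_j)=1$ and $c(z,h_i)=y_i$ for all $z\in Z_0$ and all $i,j$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{T-characterization}
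Let $S$ be finite and nonempty, and let $h_1,\dots,h_d\in F=F(S)$. The following are equivalent.
\begin{enumerate}
\item $h_1,\dots,h_d$ is a free basis of an inert subgroup of $F$.
\item For every $\varepsilon>0$ there are a nonempty finite $F$-set $Z$ and a subset $Z_0$ with $|Z_0|\ge(1-\varepsilon)|Z|$ such that, for every group $P$ and all maps $u_1,\dots,u_d:Z_0\to P$, the system
$$c(z,h_i)=u_i(z)\qquad(z\in Z_0,\ 1\le i\le d)$$
has a solution $c:Z\times S\to P$.
\end{enumerate}
\end{theorem}

We work in the setting of Theorem~\ref{T-cover} and take $L$ and $\varphi$ from Proposition~\ref{P-cuts}. The first step is to cut $\Gamma$ into slabs, inside which the cuts have finite boundary.

For a positive integer $m$, let $\Gamma_m$ be the spanning subgraph of $\Gamma$ consisting of the edges whose two endpoints have the same value of $\lfloor\varphi/m\rfloor$. It is invariant under left translation by the finite index subgroup
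$$L_m=\{\ell\in L:\varphi(\ell)\in m\Zb\}.$$
Call $g\in K$ {\it good} if the paths which start at $g$ and read $r_1,\dots,r_k,h_1,\dots,h_d$ all lie in $\Gamma_m$. The set of good elements is $L_m$-invariant. By \eqref{E-height} and the finiteness of $[K:L]$, there is an integer $M$ such that $|\varphi(x)-\varphi(g)|\le M$ for every $g$ and every vertex $x$ of these paths. Since $\varphi(L)=\Zb$, the function $\varphi\bmod m$ is uniformly distributed on $L_m\backslash K$. So the good cosets have proportion at least $1-2M/m$. We fix $m$ with $2M/m\le\varepsilon$.

A {\it good pair} is a pair $a=(g,i)$ with $g$ good and $1\le i\le d$. Let $\gamma_a$ be the path which starts at $g$ and reads $h_i$, and let $\Gamma(a)$ be the component of $\Gamma_m$ containing it. Take a set $C_a$ as in Proposition~\ref{P-cuts}. As $\varphi$ is bounded on $\Gamma(a)$, only finitely many edges of $\Gamma(a)$ have their endpoints separated by $C_a$. Take a finite connected subgraph $\Delta_a$ of $\Gamma(a)$ containing these edges and $\gamma_a$.

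The group $L_m$ acts freely on the good pairs, with finitely many orbits. Making the choices for orbit representatives and translating, we arrange that
$$C_{\ell a}=\ell C_a,\qquad\Delta_{\ell a}=\ell\Delta_a\qquad(\ell\in L_m).$$
Since $K$ is residually finite, it has a finite index normal subgroup $\Lambda\subseteq L_m$ which contains none of the finitely many elements $xx'^{-1}$, where $x\ne x'$ are vertices of $\Delta_a$ and $a$ is a representative. By normality,
\begin{equation} \label{E-disjoint}
\Delta_{\lambda a}\cap\Delta_a=\emptyset
\end{equation}
for every good pair $a$ and every $\lambda\in\Lambda\setminus\{1\}$.

A {\it labelling} is a map $c:K\times S\to Q$ with $\pi_0(c(x,s))=s$ for all $(x,s)$. For a path $\gamma$ in $\Gamma$, let $c(\gamma)$ be the product of the labels along $\gamma$, where an edge traversed backwards contributes the inverse of its label. We call $c$ {\it flat} if $c(\gamma)=1$ for every closed path $\gamma$ in $\Gamma_m$. In that case, for $x$ and $x'$ in one component of $\Gamma_m$, we write $c(x\to x')$ for the common value of $c$ on the paths from $x$ to $x'$ in $\Gamma_m$.

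Let $c$ be flat and let $a=(g,i)$ be a good pair. The {\it move at $a$}, a relative of the Whitehead moves in a free group, produces the following labelling $c'$. If $e$ is an edge of $\Gamma(a)$, traversed from $x\in C_a$ to $x'\notin C_a$, put
\begin{equation} \label{E-move}
c'(e)=c(x\to g)\,y_i\,c(gh_i\to x').
\end{equation}
All other edges keep their labels. The image of \eqref{E-move} under $\pi_0$ is $x^{-1}x'$, so $c'$ is indeed a labelling.

\begin{lemma} \label{L-move}
The labelling $c'$ is flat, $c'(\gamma_a)=y_i$, and $c'(\gamma_b)=c(\gamma_b)$ for every good pair $b\ne a$. Furthermore, $c'$ agrees with $c$ outside $\Delta_a$, and its restriction to $\Delta_a$ depends only on the restriction of $c$ to $\Delta_a$.
\end{lemma}
\begin{proof}
For a vertex $x$ of $\Gamma(a)$ put
$$\beta(x)=\begin{cases}c(g\to x)&\text{if }x\in C_a,\\ y_i\,c(gh_i\to x)&\text{if }x\notin C_a.\end{cases}$$
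If $C_a$ does not separate $x$ and $x'$, then $\beta(x)^{-1}\beta(x')=c(x\to x')$. If $x\in C_a$ and $x'\notin C_a$, then $\beta(x)^{-1}\beta(x')$ is the right-hand side of \eqref{E-move}. Hence
$$c'(\gamma)=\beta(x)^{-1}\beta(x')$$
for every edge, and therefore for every path, $\gamma$ from $x$ to $x'$ in $\Gamma(a)$. The other components of $\Gamma_m$ are untouched, so $c'$ is flat. We also get $c'(\gamma_a)=\beta(g)^{-1}\beta(gh_i)=y_i$.

For $b\ne a$, the path $\gamma_b$ either lies in another component, or lies in $\Gamma(a)$ and has endpoints not separated by $C_a$. In both cases its value is unchanged. The last assertion holds because the edges in \eqref{E-move} lie in $\Delta_a$, and the paths on the right-hand side can be chosen in $\Delta_a$.
\end{proof}

\begin{lemma} \label{L-orbit}
Let $c$ be a flat $\Lambda$-invariant labelling and let $a=(g,i)$ be a good pair. There is a flat $\Lambda$-invariant labelling $c'$ such that $c'(\gamma_b)=y_i$ for $b\in\Lambda a$, and $c'(\gamma_b)=c(\gamma_b)$ for all other good pairs $b$.
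\end{lemma}
\begin{proof}
By \eqref{E-disjoint} the graphs $\Delta_b$ for $b\in\Lambda a$ are pairwise disjoint. On each of them let $c'$ be the result of applying the move at $b$ to $c$, and put $c'=c$ elsewhere. Then $c'$ is $\Lambda$-invariant.

A finite path $\gamma$ meets only finitely many of these graphs, say $\Delta_{b_1},\dots,\Delta_{b_n}$. Apply the moves at $b_1,\dots,b_n$ to $c$ one after another. By the last assertion of Lemma~\ref{L-move}, the result agrees with $c'$ along $\gamma$. Take for $\gamma$ a closed path in $\Gamma_m$, or a path $\gamma_b$, and apply the first assertion of Lemma~\ref{L-move} to each of the $n$ moves. This gives the required value of $c'(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-cover}]
The labelling $c(x,s)=s\in K\subseteq Q$ is flat and $\Lambda$-invariant. Apply Lemma~\ref{L-orbit} once for each of the finitely many $\Lambda$-orbits of good pairs. We obtain a flat $\Lambda$-invariant labelling $c$ with $c(g,h_i)=y_i$ for all good $g$ and all $i$. Flatness gives $c(g,r_j)=1$ for all good $g$ and all $j$. Now $c$ descends to $Z=\Lambda\backslash K$, and we take for $Z_0$ the set of good cosets.
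\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-characterization}]
(1)$\Rightarrow$(2): By Theorem~\ref{T-JZ}, Theorem~\ref{T-cover} applies to $K=F$. It gives $Z$, $Z_0$ and a map $c_0:Z\times S\to Q$. Let $Q$ act on $Z$ through $\pi_0$. Extend each $u_i$ to $Z$ arbitrarily, and let $U:Z\times Q\to P$ be the cocycle with $U(z,s)=1$ and $U(z,y_i)=u_i(z)$. Put $c(z,s)=U(z,c_0(z,s))$. Since $\pi_0(c_0(z,s))=s$, we have $c(z,w)=U(z,c_0(z,w))$ for every $w\in F$. For $z\in Z_0$ this yields $c(z,h_i)=U(z,y_i)=u_i(z)$.

(2)$\Rightarrow$(1): Suppose that $h_1,\dots,h_d$ lie in a subgroup generated by $n$ elements $w_1,\dots,w_n$. The values $c(z,h_i)$ are determined by the $n|Z|$ values $c(z,w_j)$. Taking $P=\Zb/2\Zb$ we get $2^{d|Z_0|}\le2^{n|Z|}$, so $n\ge(1-\varepsilon)d$ for every $\varepsilon>0$. Thus $n\ge d$. In particular $\langle h_1,\dots,h_d\rangle$ has rank $d$, so the $h_i$ form a free basis of it. This subgroup is inert by Theorem~\ref{T-JZ}.
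\end{proof}

\section{Approximate Sections} \label{S-sections}

Let $G=\langle\cX\mid\cR\rangle$ be a countable presentation, and let $\pi:P\to G$ be a surjective homomorphism. We record a condition under which strong soficity passes from $P$ to $G$. Arguments of this kind are used in \cite{GST, Son}; we give a full proof of the version we need.

\begin{definition} \label{D-section}
An {\it $\varepsilon$-section} of $\pi$ is a random map $c:G\times\cX\to P$, with law invariant under left translations of $G$, such that
\begin{enumerate}
\item for each $x\in\cX$, all the values $c(g,x)$ lie in a fixed finite subset of $\pi^{-1}(x)$;
\item for each $r\in\cR$, the probability that $c(1,r)\neq1$ is at most $\varepsilon$.
\end{enumerate}
\end{definition}

\begin{proposition} \label{P-transfer}
If $P$ is strongly sofic and $\pi$ has an $\varepsilon$-section for every $\varepsilon>0$, then $G$ is strongly sofic.
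\end{proposition}
\begin{proof}
Let $\omega:G\to\Ab$ be a process, let $W_0\subseteq G$ be a finite symmetric set containing $1$, and let $\varepsilon>0$. Put $W=W_0^2$. For each $g\in W^2$ choose a word $w_g$ representing $g$, with $w_1$ empty.

For $g,h\in W$ the word $w_gw_hw_{gh}^{-1}$ is freely equal to a product of conjugates of relators and their inverses. Hence there is a finite set of pairs $(x,r)\in G\times\cR$ such that every cocycle $c$ with $c(x,r)=1$ for these pairs satisfies $c(1,w_gw_h)=c(1,w_{gh})$ for all $g,h\in W$. Take a $\delta$-section $c$ independent of $\omega$, and put $\kappa_g(x)=c(x,w_g)$. If $\delta$ is small enough, then with probability at least $1-\varepsilon$ we have
\begin{equation} \label{E-cocycle}
\kappa_g(1)\kappa_h(g)=\kappa_{gh}(1)\qquad\text{for all }g,h\in W.
\end{equation}
The values of $\kappa_g$ lie in a finite set $U_g\subseteq\pi^{-1}(g)$, with $U_1=\{1\}$. Put $U=\bigcup_{g\in W^2}U_g$.

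The formula
$$\Omega(p)=\big(\omega(\pi(p)),\,(\kappa_g(\pi(p)))_{g\in W^2}\big)$$
defines a process on $P$ with values in $\Ab\times\prod_gU_g$. Take a $(U,\varepsilon)$-model $(V,\Xi)$ of it, and write $\Xi(v)=(\xi(v),(k_g(v))_g)$. For $g\in W^2$ put
$$v*g=v\,k_g(v).$$
The condition
\begin{equation} \label{E-cocycle model}
k_g(v)\,k_h(v*g)=k_{gh}(v)\qquad\text{for all }g,h\in W
\end{equation}
depends only on the pattern $(\Xi(vp))_{p\in U}$, and for the pattern $\Omega|_U$ it becomes \eqref{E-cocycle}. So it fails on a set of measure at most $2\varepsilon$. Combining \eqref{E-cocycle model} with condition (1) of Definition~\ref{D-model}, we find a set $E\subseteq V$ of measure at most $3\varepsilon$ such that
$$(v*g)*h=v*(gh)\qquad(v\notin E,\ g,h\in W).$$
Similarly, $(\xi(v*g))_{g\in W}$ is a function of the pattern $(\Xi(vp))_{p\in U}$, and the same function sends $\Omega|_U$ to $\omega|_W$. Hence its law is within $\varepsilon$ of the law of $\omega|_W$.

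We have $v*1=v$ for all $v$. Taking $h=g^{-1}$ shows that $v\mapsto v*g$ is injective on $V\setminus E$ for $g\in W$. Extend this injection to a permutation $v\mapsto v\circ g$ of $V$, and use the identity for $g=1$ and for $g\notin W$. If $g,h\in W_0$ and neither $v$ nor $v\circ g$ lies in $E$, then $(v\circ g)\circ h=v\circ(gh)$. The law of $(\xi(v\circ g))_{g\in W_0}$ is within $4\varepsilon$ of the law of $\omega|_{W_0}$. We have obtained a $(W_0,3(1+|W_0|)\varepsilon)$-model of $\omega$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{HNN Extensions and Amalgams} \label{S-HNN}

We now combine Theorem~\ref{T-cover} with Proposition~\ref{P-transfer}.

\begin{theorem} \label{T-HNN}
Let $K=\langle S\mid r_1,\dots,r_k\rangle$ be an infinite, virtually RFRS, strongly sofic group. Let $H$ be the subgroup generated by words $h_1,\dots,h_d$ which are independent over $K$. Let $A$ be a strongly sofic group, and let $\theta:H\to A*K$ be an injective homomorphism. Then the HNN extension
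$$G=\langle A*K,\,t\mid tht^{-1}=\theta(h),\ h\in H\rangle$$
is strongly sofic.
\end{theorem}
\begin{proof}
The group $P=A*K*\langle t\rangle$ is strongly sofic by Lemma~\ref{L-closure}. Let $\pi:P\to G$ be the quotient map. Choose a word $v_i$ in $A\sqcup S$ representing $\theta(h_i)$. We present $G$ on the generators $\cX=A\sqcup S\sqcup\{t\}$, the relators being the multiplication table of $A$, the words $r_j$, and the words $h_i(t^{-1}v_it)^{-1}$. By Proposition~\ref{P-transfer} it suffices to construct a $2\varepsilon$-section of $\pi$ for each $\varepsilon>0$.

Take $Z$, $Z_0$ and $c_0:Z\times S\to Q$ from Theorem~\ref{T-cover}. Since $G$ is an HNN extension, $K$ embeds in $G$. The $K$-equivariant maps from a coset $gK$ to $Z$ correspond bijectively to the points of $Z$, by evaluation at any element of the coset. Choose one of them uniformly, independently for each coset. This gives a random map $\zeta:G\to Z$ with left-invariant law such that $\zeta(1)$ is uniform and
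$$\zeta(gx)=\zeta(g)x\qquad(g\in G,\ x\in K).$$

Let $\chi:G\to\Zb$ be the homomorphism which sends $t$ to $1$ and vanishes on $A*K$. Fix an integer $N\ge1/\varepsilon$. Let $\tau(g)\in\{0,\dots,N-1\}$ be the residue of $\chi(g)+\eta$, where $\eta$ is uniform modulo $N$ and independent of $\zeta$. The pair $(\zeta,\tau)$ has left-invariant law. Each level $Y_n=\tau^{-1}(n)$ is invariant under right multiplication by $A*K$. In particular $Q$ acts on $Y_n$ through $\pi_0$.

Put $c(g,t)=t$ and $c(g,a)=a$ for all $g\in G$ and $a\in A$. We define $c(g,s)$ for $g\in Y_n$ and $s\in S$ by induction on $n$. On $Y_0$ put $c(g,s)=s$. Let $1\le n<N$. For $g\in Y_n$, the path which starts at $gt^{-1}$ and reads $v_i$ stays in $Y_{n-1}$. So the element
$$u_i(g)=c(g,t^{-1}v_it)=t^{-1}c(gt^{-1},v_i)\,t$$
is already defined, and $\pi(u_i(g))=h_i$. Since $Q=K*F(y_1,\dots,y_d)$, there is a unique cocycle $U_n:Y_n\times Q\to P$ with
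$$U_n(g,x)=x\quad(x\in K),\qquad U_n(g,y_i)=u_i(g).$$
It satisfies $\pi(U_n(g,q))=\pi_0(q)$ for all $q\in Q$. Put
$$c(g,s)=U_n\big(g,c_0(\zeta(g),s)\big)\qquad(g\in Y_n,\ s\in S).$$
Then $\pi(c(g,s))=s$. By induction on $n$, these values lie in a finite set which does not depend on $(\zeta,\tau)$. The construction commutes with left translations, so the law of $c$ is invariant.

It remains to check the relators. Those of $A$ always have value $1$. Since $\zeta$ is $K$-equivariant and $\pi_0(c_0(z,s))=s$, for $n\ge1$ we have
$$c(g,w)=U_n\big(g,c_0(\zeta(g),w)\big)\qquad(g\in Y_n,\ w\in F(S)).$$
With probability at least $1-2\varepsilon$ we have $\zeta(1)\in Z_0$ and $n:=\tau(1)\neq0$. In that event
$$c(1,r_j)=U_n(1,1)=1,\qquad c(1,h_i)=U_n(1,y_i)=c(1,t^{-1}v_it)$$
for all $i$ and $j$. Thus $c$ is a $2\varepsilon$-section.
\end{proof}

\begin{corollary} \label{C-free}
Let $H$ be an inert subgroup of a finitely generated free group $F$, for example any subgroup generated by two elements. The following groups are strongly sofic, and hence sofic:
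\begin{enumerate}
\item the HNN extension $\langle F,t\mid tht^{-1}=\theta(h),\ h\in H\rangle$, for every injective homomorphism $\theta:H\to F$;
\item the amalgam $A*_HF$, for every embedding of $H$ into a strongly sofic group $A$, and in particular into a free group $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $F\ne1$. Taking $L=F$ in the definition of inertia shows that $H$ is finitely generated. By Theorem~\ref{T-JZ} and Lemma~\ref{L-closure}, Theorem~\ref{T-HNN} applies with $K=F$. Part (1) is the case $A=1$. For (2), let $\theta$ be the given embedding of $H$ into $A$. Replacing $F$ by $tFt^{-1}$ in the presentation shows that the group $G$ of Theorem~\ref{T-HNN} is isomorphic to $(A*_HF)*\Zb$. Now apply Lemma~\ref{L-closure}.
\end{proof}

Consider a finite connected graph of finitely generated free groups, with vertex groups $G_v$ and edge groups $G_e$. Orient each edge $e$, and let $\iota_e^-$ and $\iota_e^+$ be the embeddings of $G_e$ into the groups at its initial and terminal vertices. Take a new letter $s_e$ for each edge. For a vertex $v$, let $E_v$ be the set of edges which terminate at $v$, and put
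$$K_v=G_v*F(s_e:e\in E_v),\qquad H_v=\langle s_e\,\iota_e^+(G_e)\,s_e^{-1}:e\in E_v\rangle.$$

\begin{corollary} \label{C-graph}
If the edges can be oriented so that $H_v$ is inert in $K_v$ for every vertex $v$, then the fundamental group of the graph of groups is strongly sofic.
\end{corollary}
\begin{proof}
We may assume that there is at least one edge. Let $K$ be the free product of the groups $K_v$, and let $H$ be the subgroup generated by the groups $H_v$. Then $H$ is the free product of the groups $s_e\iota_e^+(G_e)s_e^{-1}$. A union of bases of the $H_v$ is a basis of $H$ with block diagonal Fox matrix. The von Neumann rank is unchanged by passing to a larger group, so by Theorem~\ref{T-JZ} this basis is independent over $K$.

Let $A$ be free on new letters $a_e$, and define $\theta:H\to A*K$ by
$$\theta\big(s_e\iota_e^+(x)s_e^{-1}\big)=a_e\iota_e^-(x)a_e^{-1}\qquad(x\in G_e).$$
This map is injective, because the subgroups $a_eKa_e^{-1}$ generate their free product. The resulting HNN extension $G$ is strongly sofic by Theorem~\ref{T-HNN}. Replace each generator $a_e$ by $t_e=a_e^{-1}ts_e$. Then $G$ becomes the free product of the free group on $t$ and the $s_e$ with the group
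$$\big\langle G_v,\ t_e\ \big|\ t_e\,\iota_e^+(x)\,t_e^{-1}=\iota_e^-(x),\ x\in G_e\big\rangle.$$
The latter is the path group of the graph of groups, which contains the fundamental group. Lemma~\ref{L-closure} completes the proof.
\end{proof}

\end{document}
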